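\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Defn}[Theorem]{Definition}
\newtheorem{example}[Theorem]{Example}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Br}{\mathscr B}
\newcommand{\He}{\mathscr H}
\newcommand{\Tg}{\mathcal T}
\newcommand{\Jg}{\mathcal J}
\newcommand{\Add}{\mathscr A}
\newcommand{\Rem}{\mathscr R}
\newcommand{\Cos}{\mathscr D}
\newcommand{\nn}{\mathfrak n}
\newcommand{\tb}{\mathfrak t}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\ud}{{\updownarrow}}

\begin{document}
\baselineskip15pt
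\title[Discriminants via the Markov trace]{Discriminants of quantized walled
Brauer algebras via the Markov trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the recursive formula of Si and Song for the Gram
determinants of the cell modules of $\Br_{r,t}(\rho,q)$. Each factor in the
recursion is a ratio of norms in Specht modules, multiplied by a ratio of two
quantum dimensions when a node is removed. We then solve the recursion up to a
unit. This yields their criterion for a cell module to equal its simple head,
over any field, without a classification of blocks.
\end{abstract}
\maketitle

\section{Introduction}

The quantized walled Brauer algebra $\Br_{r,t}(\rho,q)$ first appeared, for
$\rho=q^n$, in the work of Kosuda and Murakami \cite{KM} on mixed tensor space.
The version with two parameters is due to Leduc \cite{Le}. Enyang \cite{En}
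showed that it is cellular, and Rui and Song \cite{RSo} determined its simple
modules and its semisimple specializations. By \cite{GL}, a cell module equals
its simple head exactly when its Gram determinant is nonzero.

Si and Song \cite[Theorem~4.14]{SS} found a recursive formula for these
determinants. Following the work of Rui and Si \cite{RS1,RS2} on Brauer and
Birman--Murakami--Wenzl algebras, they describe the action of the generators on
an orthogonal basis and transport norms from one up-down tableau to another.
The hard step is the removal of a node, for which they use Schur--Weyl duality
and two long calculations. Their criterion for non-vanishing
\cite[Theorem~5.17]{SS} is then derived from a classification of blocks, which
needs a further long calculation.

In this paper we prove both results (Theorems~\ref{main} and \ref{criterion})
from three observations. First, bending one strand turns the removal of a node
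into the addition of a node, and does not change the Markov trace. So the hard
step differs from a Hecke algebra computation only by a ratio of quantum
dimensions. Second, this ratio is a residue of a rational function whose zeros
and poles are known. Third, the recursion for the exponents of the factors
involving $\rho$ is a single commutator identity in $\mathfrak{gl}_\infty$.
This gives a closed formula (Proposition~\ref{closed}), from which the
criterion follows. No result of \cite{SS} is used, and we do not reprove their
classification of blocks. We take from the literature the tangle basis and the
cellular basis of $\Br_{r,t}(\rho,q)$, and standard facts on Specht modules.

Several of the ideas have earlier sources. Computing a Gram determinant one
branching step at a time goes back to Jantzen \cite{Ja} and James and Murphy
\cite{JM}. For its diagrammatic form, with a projector inserted at each step,
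see \cite{El} and \cite[Section~13G]{Tu}; for bases built from branching
factors, see \cite{EG}. The quantum dimensions themselves are known
\cite{We,KM}. Our derivation of them is a variant of the partial fraction
expansions of Kerov \cite{Ke} and Nazarov \cite{Na}. The closed formula has the
shape of Jantzen's determinant formula \cite{Ja}; related formulae are used for
Brauer algebras in \cite{DT} and in complex rank in \cite{Wan}. The description
of the branching rule by two Fock spaces is in \cite{Br}, and a link between
sum formulae and Fock space is in \cite{RH}. Lemma~\ref{kernel} is a version of
the arguments with Schur functors and central elements in \cite{CDDM,RSo}.

Section~2 describes the cell modules and their Jucys--Murphy bases by tangles.
In Section~3 we pass to generic parameters and compute the quantum dimensions.
The recursive formula is proved in Section~4. Section~5 contains the closed
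formula and the criterion.

\section{The Jucys--Murphy basis in terms of tangles}

Put $z=q-q^{-1}$, $R_0=\Z[q^{\pm1},z^{-1}]$ and $R=R_0[\rho^{\pm1}]$. For
$k\in\Z$, write
\[
[k]=\frac{q^k-q^{-k}}{z},\qquad
[\delta+k]=\frac{\rho q^k-\rho^{-1}q^{-k}}{z},\qquad
\delta=\frac{\rho-\rho^{-1}}{z}.
\]
Every field over which we consider the algebras is an $R$-algebra.

Let $W,W'$ be words in the letters $\up,\dn$. Let $\Tg(W,W')$ be the $R$-module
spanned by the isotopy classes of framed oriented tangles with top $W$ and
bottom $W'$, subject to three relations: a positive crossing minus a negative
crossing is $z$ times their oriented smoothing, a positive curl is $\rho$, and
a trivial circle is $\delta$. The product $xx'$ is $x$ stacked above $x'$, and
$x\otimes x'$ is $x$ placed to the left of $x'$. The module $\Tg(W,W')$ is
free. A basis consists of one tangle for each oriented matching of the boundary
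points, drawn without closed components, self-crossings or pairs of strands
crossing twice \cite{Tur}; see also \cite[Section~1]{Br}.

Put $W_{r,t}=\up^r\dn^t$. By \cite[Section~1]{DDS},
\[
\Br_{r,t}=\Br_{r,t}(\rho,q)=\Tg(W_{r,t},W_{r,t}).
\]
The generators $g_i$ and $g_i^*$ are the positive crossings of the $i$th and
$(i+1)$st strands in $\up^r$ and in $\dn^t$, respectively. Let
$\pi_f\in\Tg(W_{r-f,t-f},W_{r,t})$ consist of vertical strands and $f$ nested
arcs joining the last $f$ letters $\up$ to the first $f$ letters $\dn$. We use
three operations on tangles.
\begin{enumerate}
\item[(a)] The linear anti-involution $\sigma$ rotates a tangle by $180^\circ$
about the horizontal axis of the page and reverses all orientations. It
respects $\otimes$, and it fixes $g_i$, $g_i^*$ and the remaining generator
$E=\sigma(\pi_1)\pi_1$.
\item[(b)] The twist $\theta_W\in\Tg(W,W)$ is $\rho^{|W|}$ times the positive
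full twist braid, where $|W|$ is the length of $W$. We have
$\theta_Wx=x\theta_{W'}$ for all $x\in\Tg(W,W')$.
\item[(c)] The Markov trace $\Tr(x)\in R$ is the closure of $x\in\Tg(W,W)$ on
the right. It satisfies $\Tr(xx')=\Tr(x'x)$. If $W$ ends with $\up$ and $g$ is
the positive crossing of the last two strands of $W\up$, then
$\Tr((x\otimes1)g)=\rho\Tr(x)$.
\end{enumerate}

Let $\Jg\subseteq\Tg(W,W')$ be the span of the tangles which factor through a
word shorter than $W$. Let $\He_{a,b}=\He_a\otimes\He_b\subseteq\Br_{a,b}$ be
the Hecke algebra generated by the $g_i$ and $g_i^*$. If $W$ and $W'$ both have
$a$ letters $\up$ and $b$ letters $\dn$, then
\begin{equation}\label{top}
\Tg(W,W')/\Jg\cong\He_{a,b}.
\end{equation}
Under \eqref{top}, a braid goes to the pair formed by its upward strands and
its downward strands, since the smoothing of a mixed crossing lies in $\Jg$.

For a partition $\alpha$, let $\Add(\alpha)$ and $\Rem(\alpha)$ be its sets of
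addable and removable nodes. The node $p=(i,j)$ has content $c(p)=j-i$. Let
$\lambda=(\lambda^{(1)},\lambda^{(2)})$ be a bipartition whose components have
$a$ and $b$ nodes. Put $|\lambda|=a+b$, $W_\lambda=W_{a,b}$ and
\[
y_\lambda=\sum_{w\in\mathfrak S_\lambda}(-q)^{-\ell(w)}g_w\in\He_{a,b},\qquad
N_\lambda=\prod_{(i,j)\in\lambda}q^{1-j}[j],
\]
where $\mathfrak S_\lambda$ is the Young subgroup. Then
$y_\lambda^2=N_\lambda y_\lambda$. Let $S(\lambda)$ be the Specht module of
$\He_{a,b}$, that is, the right cell module generated by the image of
$y_\lambda$, with its Murphy basis and its invariant form \cite{Ma}. For any
word $W$, define
\[
C_\lambda(W)=S(\lambda)\otimes_{\He_{a,b}}\bigl(\Tg(W_\lambda,W)/\Jg\bigr),
\qquad
\langle s\otimes x,s'\otimes x'\rangle=\langle s\cdot x\sigma(x'),s'\rangle .
\]
Tangles act on the right on these modules, and $C_\lambda(W)=0$ if
$|W|<|\lambda|$.

Let $\Lambda_{r,t}$ be the set of pairs $(f,\lambda)$ with $f\ge0$, $r=a+f$ and
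$t=b+f$, and put $C(f,\lambda)=C_\lambda(W_{r,t})$. Let $\Cos^f_{r,t}$ be the
set of shortest right coset representatives of
$(\mathfrak S_a\times\mathfrak S_f)\times\mathfrak S_b$ in
$\mathfrak S_r\times\mathfrak S_t$, where $\mathfrak S_b$ permutes the last $b$
symbols. By the basis theorem, $C(f,\lambda)$ has the basis
\begin{equation}\label{cellbasis}
\{s\otimes\pi_fg_d\mid s\text{ in the Murphy basis of }S(\lambda),\
d\in\Cos^f_{r,t}\}.
\end{equation}
Left multiplication by $\sigma(\pi_f)$ identifies $C(f,\lambda)$, its form and
this basis with those coming from the cellular basis of
\cite[Theorem~3.7]{RSo}, with the generators numbered as in \cite{SS}. Let
$\Gamma_{f,\lambda}$ be the Gram matrix of \eqref{cellbasis}.

The full twist of $\He_{a,b}$ is the product of its multiplicative
Jucys--Murphy elements. Moving $\theta_W$ to the top of a tangle and using
\eqref{top}, we see that it acts on $C_\lambda(W)$ as the scalar
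\begin{equation}\label{twist}
\theta_\lambda=\rho^{|\lambda|}\prod_{p\in\lambda}q^{-2c(p)} .
\end{equation}

Let $M_{f,\lambda}$ be the square matrix of the map
$v\mapsto(v\,\sigma(\pi_fg_d))_{d\in\Cos^f_{r,t}}$ from $C(f,\lambda)$ to a
direct sum of copies of $S(\lambda)$. By the definition of the form,
\begin{equation}\label{factor}
\det\Gamma_{f,\lambda}=(\det\Gamma_{0,\lambda})^{|\Cos^f_{r,t}|}\det M_{f,\lambda}.
\end{equation}

\begin{Lemma}\label{kernel}
Suppose that $\det M_{f,\lambda}=0$ over a field $\kappa$. Then
\begin{enumerate}
\item[(a)] $\det M_{f+1,\lambda}=0$ over $\kappa$;
\item[(b)] $\rho$ is algebraic over the subfield of $\kappa$ generated by $q$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The kernel $Z_f$ of $M_{f,\lambda}$ consists of the $v\in C(f,\lambda)$ with
$v\,\Tg(W_{r,t},W_\lambda)=0$. So tangles map these kernels into one another,
and $Z_0=0$. If $0\ne v\in Z_f$, then $r\ge f\ge1$. The vector
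$v\pi_1\in Z_{f+1}$ is nonzero because $v\pi_1g_r\sigma(\pi_1)=\rho v$. This
proves (a).

For (b), take $f$ minimal with $Z_f\neq0$. Every word is isomorphic to some
$W_{i,j}$ by a braid, so $\Jg\subseteq\Br_{r,t}$ annihilates $Z_f$. Hence the
twist acts on $Z_f$ as $\rho^{r+t}$ times the full twist of $\He_{r,t}$. The
latter satisfies a monic polynomial over $\Z[q^{\pm1}]$. By \eqref{twist},
$\rho^{-2f}$ times a power of $q$ is a root of this polynomial.
\end{proof}

We now describe the Jucys--Murphy basis. Suppose $r+t>0$. Write
$W_{r,t}=W_{r',t'}\ud$, where $\ud$ denotes the last letter. For
$(f,\lambda)\in\Lambda_{r,t}$ and $(l,\mu)\in\Lambda_{r',t'}$, write
$\mu\to\lambda$ if they differ by one node $p$. If $t=0$, then $p$ is added to
$\mu^{(1)}$. If $t>0$, then $p$ is added to $\mu^{(2)}$ or removed from
$\mu^{(1)}$. An \emph{up-down $\lambda$-tableau} is a chain
$\tb=(\emptyset=\tb_0\to\cdots\to\tb_{r+t}=\lambda)$. Deleting its last term
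gives a chain $\hat\tb$.

Let $\nu$ be a bipartition and $p\in\Rem(\nu^{(1)})$. Let $k=|\nu^{(1)}|$, and
let $m$ be the entry at $p$ when $\nu^{(1)}$ is filled with $1,\dots,k$ along
its rows. Put
\[
u^{\pm}_{\nu,p}=y_\nu\,g_m^{\pm1}g_{m+1}^{\pm1}\cdots g_{k-1}^{\pm1}.
\]
For $p\in\Rem(\nu^{(2)})$, use $\nu^{(2)}$ and the $g_i^*$ instead. The braid
here carries one strand to the right, over all the strands it meets or under
all of them. Hence $u^\pm_{\nu,p}$ is a left multiple of $y_{\nu\setminus p}$.
For $\mu\to\lambda$ with $W_\lambda=W_{a,b}$, define
$\xi_{\lambda/\mu}\in\Tg(W_\lambda,W_\mu\ud)$ by
\begin{equation}\label{xi}
\xi_{\lambda/\mu}=
\begin{cases}
u^+_{\lambda,p}, & \text{if }\lambda=\mu\cup p,\\
\chi\,(\sigma(u^-_{\mu,p})\otimes1), & \text{if }\mu=\lambda\cup p,
\end{cases}
\qquad\text{where }\chi=\pi_1g_1^*\cdots g_b^* .
\end{equation}
The tangle $\chi$ has a single arc, which joins the last $\up$ to the last
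$\dn$, and $y_\lambda$ slides past this arc. So in both cases
$\xi_{\lambda/\mu}$ is a right multiple of $y_\lambda$ and a left multiple of
$y_\mu\otimes1$.

\begin{Defn}\label{jm}
Define $\nn_\tb\in y_\lambda\Tg(W_\lambda,W_{r,t})$ recursively. Put
$\nn_\tb=1$ if $r=t=0$. If $\hat\tb$ ends at $\mu$ and
$\nn_{\hat\tb}=y_\mu x$, put $\nn_\tb=\xi_{\lambda/\mu}(x\otimes1)$. Let
$G_{f,\lambda}$ be the Gram matrix of the images of the $\nn_\tb$ in
$C(f,\lambda)$.
\end{Defn}

These are the elements of \cite[Definition~2.12]{SS} written as tangles. As
explained there, the branching rule of \cite{RSo} implies that they form an
$R$-basis of $C(f,\lambda)$. Our arguments do not use this fact.

\begin{Lemma}\label{integral}
The coordinates of $\nn_\tb$ in the basis \eqref{cellbasis} lie in
$\Z[q^{\pm1}]$.
\end{Lemma}

\begin{proof}
We have $\chi(\pi_{f-1}\otimes1)=\pi_fg_f^*\cdots g_{t-1}^*$. By induction,
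$\nn_\tb$ is a $\Z[q^{\pm1}]$-linear combination of elements
$y_\lambda\pi_fg_w$ with $w\in\mathfrak S_r\times\mathfrak S_t$. Each of these
is expanded in \eqref{cellbasis} using only the relations of the Hecke algebras
and the identities $\pi_fg_{r-i}=\pi_fg_i^*$ for $1\le i<f$.
\end{proof}

\section{Orthogonal decompositions}

In this section and the next we work over $K=\Q(q,\rho)$. The forms on the
Specht modules are nondegenerate over $K$. By \eqref{factor} and
Lemma~\ref{kernel}(b), so are the forms on all $C(f,\lambda)$. Hence
$\Br_{r,t}$ is split semisimple, and the $C(f,\lambda)$ are its simple modules
\cite{GL}. Moreover, $W_{r-1,t-1}$ is a direct summand of $W_{r,t}$ because
$\delta\neq0$, and $\Tg(W_{r,t},W_{i,j})=0$ unless $r-t=i-j$. So the category
of tangles becomes split semisimple once we adjoin direct sums and summands.

Let $P_\lambda\in\Tg(W_\lambda,W_\lambda)$ be the primitive central idempotent
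belonging to $S(\lambda)$. It annihilates $\Jg$. Put
$\hat y_\lambda=P_\lambda y_\lambda$. Then $\hat y_\lambda/N_\lambda$ is a
primitive idempotent, and we denote its image by $V_\lambda$. We identify
\begin{equation}\label{model}
C_\lambda(W)=\hat y_\lambda\Tg(W_\lambda,W),\qquad\text{so that}\qquad
v\,\sigma(v')=\langle v,v'\rangle\,\hat y_\lambda .
\end{equation}
Thus the $V_\lambda$ are the distinct simple objects, and $V_\lambda$ occurs in
$W$ with multiplicity $\dim C_\lambda(W)$. We also write $P_\lambda$ for the
projection of any object onto its $V_\lambda$-isotypic part. These projections
commute with all tangles. They are fixed by $\sigma$, since the forms are
invariant and nondegenerate. Put $D_\lambda=\Tr(\hat y_\lambda/N_\lambda)$, the
\emph{quantum dimension} of $V_\lambda$. By \eqref{model},
\begin{equation}\label{normtrace}
\Tr(v\,\sigma(v))=\langle v,v\rangle N_\lambda D_\lambda
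\qquad\text{for }v\in C_\lambda(W).
\end{equation}

Write $\nu\unrhd\mu$ if $|\nu|<|\mu|$, or if $W_\nu=W_\mu$ and $\nu$ dominates
$\mu$ in both components. When $W_\nu=W_\mu$, the element $y_\mu$ annihilates
$S(\nu)$ unless $\nu\unrhd\mu$. Therefore
\begin{equation}\label{triangular}
P_\nu y_\mu=0\quad\text{unless }\nu\unrhd\mu .
\end{equation}

\begin{Lemma}\label{branch}
The object $V_\mu\otimes\up$ is the direct sum of the $V_\lambda$ such that
$\lambda$ arises from $\mu$ by adding a node to $\mu^{(1)}$ or removing a node
from $\mu^{(2)}$. The same holds for $V_\mu\otimes\dn$ with the two components
interchanged.
\end{Lemma}

\begin{proof}
By bending a strand, the multiplicity of $V_\lambda$ in $V_\mu\otimes\up$
equals that of $V_\mu$ in $V_\lambda\otimes\dn$. If it is nonzero, then
$|\lambda|\le|\mu|+1$ and $|\mu|\le|\lambda|+1$, so $|\lambda|=|\mu|\pm1$ by
parity. If $|\lambda|=|\mu|+1$, then by \eqref{top} it is the multiplicity of
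$S(\mu)$ in the restriction of $S(\lambda)$, which is given by the branching
rule for Hecke algebras. In the other case, interchange $\lambda$ and $\mu$.
\end{proof}

For a bipartition $\nu$ and a removable node $p=(i,j)$ of one of its
components, put
\begin{equation}\label{eta}
\eta(\nu,p)=q^{1-j}[j]\prod_x
\frac{[c(p)-c(x)+1]\,[c(p)-c(x)-1]}{[c(p)-c(x)]^2},
\end{equation}
where $x$ runs over the nodes of that component below row $i$. Here
$c(p)-c(x)\ge2$, so $\eta(\nu,p)$ is a nonzero element of $\Q(q)$.

\begin{Lemma}\label{hecke}
Regard $u^\pm_{\nu,p}$ as a vector in $S(\nu)$, and let $w$ be its component in
the summand $S(\nu\setminus p)$ of the restriction of $S(\nu)$. Then
$\langle w,w\rangle=\eta(\nu,p)N_{\nu\setminus p}$.
\end{Lemma}

\begin{proof}
We may assume that $\nu$ is a single partition of $k$. We use the seminormal
form \cite[Chapter~3]{Ma}, which in our normalization reads as follows. There
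is an orthogonal basis $\{f_{\mathbf s}\}$ of $S(\nu)$ indexed by the standard
tableaux. For the row-filled tableau, $f_{\mathbf s}$ is the image of $y_\nu$
and has norm $N_\nu$. The summand $S(\nu\setminus p)$ is spanned by the
$f_{\mathbf s}$ with $k$ at $p$. The vector $f_{\mathbf s}g_h$ is a combination
of $f_{\mathbf s}$ and, if $\mathbf ss_h$ is standard, $f_{\mathbf ss_h}$. If
$\mathbf ss_h$ is standard and $h+1$ lies in a lower row of $\mathbf s$ than
$h$, then the coefficient of $f_{\mathbf ss_h}$ is $1$, and its norm is
$[d+1][d-1]/[d]^2$ times that of $f_{\mathbf s}$. Here $d$ is the content of
$h$ minus the content of $h+1$.

Apply $g_m^{\pm1},\dots,g_{k-1}^{\pm1}$ in turn to the image of $y_\nu$, noting
that $g_h^{-1}=g_h-z$. The entry at $p$ starts as $m$, and it reaches $k$ only
if every factor performs its transposition. So $w$ is a single basis vector,
with coefficient $1$. The transpositions exchange the entry at $p$ once with
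each node in a lower row. The result follows since
$N_\nu=q^{1-j}[j]N_{\nu\setminus p}$.
\end{proof}

\begin{Prop}\label{dim}
All $D_\lambda$ are nonzero. If $\lambda=(\alpha,\beta)$ and
$p\in\Add(\alpha)$, then
\begin{equation}\label{ratio}
\frac{D_{\lambda\cup p}}{D_\lambda}=
\frac{\prod_{x\in\Rem(\alpha)}[c(p)-c(x)]}
     {\prod_{x\in\Add(\alpha)\setminus\{p\}}[c(p)-c(x)]}\cdot
\frac{\prod_{x\in\Add(\beta)}[\delta-c(p)-c(x)]}
     {\prod_{x\in\Rem(\beta)}[\delta-c(p)-c(x)]}.
\end{equation}
\end{Prop}

\begin{proof}
Put $I=\Add(\alpha)\sqcup\Rem(\beta)$ and $I'=\Rem(\alpha)\sqcup\Add(\beta)$,
so that $|I|=|I'|$. For $x\in I\sqcup I'$, let $\lambda_x$ be obtained from
$\lambda$ by adding or removing $x$. Put $\omega_x=q^{-2c(x)}$ if $x$ belongs
to the first component, and $\omega_x=\rho^{-2}q^{2c(x)}$ otherwise. The
$\omega_x$ are distinct. By \eqref{twist},
\[
\omega_x=\theta_{\lambda_x}/(\rho\theta_\lambda)\quad(x\in I),\qquad
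\omega_x=\theta_\lambda/(\rho\theta_{\lambda_x})\quad(x\in I').
\]

Fix $x'\in I'$ and put $\mu=\lambda_{x'}$. By Lemma~\ref{branch}, $V_\lambda$
occurs once in $V_\mu\otimes\up$; let $F$ be the projection onto it. On
$V_\mu\otimes\up\up$ we have $F\otimes1=\sum_{x\in I}F_x$, where
$F_x=(F\otimes1)P_{\lambda_x}$ and $\Tr(F_x)=D_{\lambda_x}$. Let $g$ be the
positive crossing of the two added strands. For $i=1,2$, let $L_i$ be the
positive braid winding the $i$th added strand once around everything on its
left. Then $L_2=gL_1g$, and so
\[
gL_2-L_1g=zL_2 .
\]
Each $L_i$ is $\rho^{-1}$ times the quotient of two consecutive twists. Hence
$L_1$ and $L_2$ commute with $F_x$ and act on its image as $\omega_{x'}$ and
$\omega_x$. Multiplying the last identity by $F_x$ and taking traces gives
$(\omega_x-\omega_{x'})\Tr(F_xg)=z\omega_xD_{\lambda_x}$. On the other hand,
$\sum_{x\in I}\Tr(F_xg)=\Tr((F\otimes1)g)=\rho D_\lambda$.

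This shows that the left side of the following identity vanishes at
$s=\omega_{x'}$ for every $x'\in I'$. Since $|I|=|I'|$, the identity follows:
\[
\rho D_\lambda+\sum_{x\in I}\frac{z\omega_xD_{\lambda_x}}{s-\omega_x}
=\rho D_\lambda\,
\frac{\prod_{x\in I'}(s-\omega_x)}{\prod_{x\in I}(s-\omega_x)} .
\]
Taking residues, we see that $D_{\lambda_x}$ is a nonzero multiple of
$D_\lambda$ for each $x\in I$. These moves connect all bipartitions and
$D_\emptyset=1$, so no $D_\lambda$ is zero. Finally, $\omega_p-\omega_x$ equals
\[
-zq^{-c(p)-c(x)}[c(p)-c(x)]\qquad\text{or}\qquad
z\rho^{-1}q^{c(x)-c(p)}[\delta-c(p)-c(x)],
\]
according as $x$ belongs to the first or the second component. A partition has
one more addable than removable node, and the two sets have the same sum of
contents. So the residue at $s=\omega_p$ gives \eqref{ratio}.
\end{proof}

\section{Gram determinants}

For $\mu\to\lambda$, define the nonzero scalar
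\begin{equation}\label{gamma}
\gamma_{\lambda/\mu}=
\begin{cases}
\eta(\lambda,p), & \text{if }\lambda=\mu\cup p,\\
\eta(\mu,p)\,D_\mu/D_\lambda, & \text{if }\mu=\lambda\cup p.
\end{cases}
\end{equation}
Put $\psi=P_\lambda\,\xi_{\lambda/\mu}(P_\mu\otimes1)\in C_\lambda(W_\mu\ud)$.
Using \eqref{model}, define
\[
\iota_{\lambda/\mu}\colon C(l,\mu)\to C(f,\lambda),\qquad
v\mapsto N_\mu^{-1}\psi\,(v\otimes1).
\]

\begin{Prop}\label{step}
For all $v,v'\in C(l,\mu)$, we have
$\langle\iota_{\lambda/\mu}(v),\iota_{\lambda/\mu}(v')\rangle
=\gamma_{\lambda/\mu}\langle v,v'\rangle$.
\end{Prop}

\begin{proof}
Since $\xi_{\lambda/\mu}$ is a left multiple of $y_\mu\otimes1$, we have
$\psi(\hat y_\mu\otimes1)=N_\mu\psi$. By \eqref{model},
\[
\iota_{\lambda/\mu}(v)\,\sigma(\iota_{\lambda/\mu}(v'))
=N_\mu^{-2}\langle v,v'\rangle\,\psi(\hat y_\mu\otimes1)\sigma(\psi)
=N_\mu^{-1}\langle v,v'\rangle\,\psi\sigma(\psi).
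\]
So it suffices to show that
$\langle\psi,\psi\rangle=\gamma_{\lambda/\mu}N_\mu$. If $\lambda=\mu\cup p$,
this is Lemma~\ref{hecke}.

Suppose $\mu=\lambda\cup p$. For $x\in\Tg(W_\lambda,W_\mu\dn)$, let
$x^\vee\in\Tg(W_\lambda\up,W_\mu)$ be obtained by bending the last lower end of
$x$ around the right side to the top. The closures of $\psi\sigma(\psi)$ and
$\psi^\vee\sigma(\psi^\vee)$ differ by a planar isotopy. Putting
$\phi=\sigma(\psi^\vee)$, we get
\begin{equation}\label{bend}
\Tr(\psi\sigma(\psi))=\Tr(\sigma(\phi)\phi)=\Tr(\phi\sigma(\phi)).
\end{equation}
By \eqref{xi},
\[
\phi=P_\mu\,u^-_{\mu,p}\,\sigma(\chi^\vee)\,(P_\lambda\otimes1)
\in C_\mu(W_\lambda\up).
\]
Now $\chi^\vee$ is a braid which moves one upward strand across the downward
strands, so its image under \eqref{top} is $1$. Thus \eqref{top} identifies
$C_\mu(W_\lambda\up)$ with $S(\mu)$, and $\phi$ with the
$S(\lambda)$-component of $u^-_{\mu,p}$. By Lemma~\ref{hecke},
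$\langle\phi,\phi\rangle=\eta(\mu,p)N_\lambda$. Applying \eqref{normtrace} to
both ends of \eqref{bend} gives
\[
\langle\psi,\psi\rangle N_\lambda D_\lambda
=\eta(\mu,p)N_\lambda\,N_\mu D_\mu ,
\]
as required.
\end{proof}

\begin{Theorem}\label{main}
Suppose $(f,\lambda)\in\Lambda_{r,t}$ with $r+t>0$. Then the $\nn_\tb$ form a
$K$-basis of $C(f,\lambda)$, and
\[
\det G_{f,\lambda}=\prod_{\mu\to\lambda}\det G_{l,\mu}\cdot
\gamma_{\lambda/\mu}^{\dim C(l,\mu)}\in R,
\]
where $\det G_{0,\emptyset}=1$ and $\gamma_{\lambda/\mu}$ is given explicitly
by \eqref{gamma}, \eqref{eta} and \eqref{ratio}.
\end{Theorem}

\begin{proof}
We use induction on $r+t$. By Lemma~\ref{branch}, $C(f,\lambda)$ is the direct
sum of the subspaces $U_\mu=C(f,\lambda)(P_\mu\otimes1)$ for $\mu\to\lambda$,
and $\dim U_\mu=\dim C(l,\mu)$. The sum is orthogonal because
$\sigma(P_\mu)=P_\mu$. By Proposition~\ref{step}, $\iota_{\lambda/\mu}$ maps
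$C(l,\mu)$ isomorphically onto $U_\mu$. So the vectors
$\iota_{\lambda/\mu}(\nn_{\hat\tb})$, where $\mu$ is the last term of
$\hat\tb$, form a basis of $C(f,\lambda)$. Its Gram matrix is block diagonal,
with blocks $\gamma_{\lambda/\mu}G_{l,\mu}$.

By Definition~\ref{jm}, the component of $\nn_\tb$ in $U_\nu$ is
\[
P_\lambda\nn_\tb(P_\nu\otimes1)
=N_\mu^{-1}P_\lambda\,\xi_{\lambda/\mu}(P_\nu\nn_{\hat\tb}\otimes1).
\]
This equals $\iota_{\lambda/\mu}(\nn_{\hat\tb})$ if $\nu=\mu$. By
\eqref{triangular}, it is zero unless $\nu\unrhd\mu$. Hence the $\nn_\tb$ are
related to the above basis by a unitriangular matrix, and the formula follows.
The determinant lies in $R$ because the $\nn_\tb$ are defined over $R$.
\end{proof}

\begin{remark}
The determinant over any field is obtained by specialization. The orthogonal
basis element $f_\tb$ of \cite{SS} is $\nn_\tb$ multiplied by all the
projections $P_{\tb_k}\otimes1$. So $f_\tb=\iota_{\lambda/\mu}(f_{\hat\tb})$,
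and the scalars \eqref{gamma} are those of \cite[Definition~4.7]{SS}.
\end{remark}

\begin{example}
Let $r=t=2$ and $\lambda=((1),(1))$. There are four up-down tableaux. The
products of the scalars \eqref{gamma} along them are
\[
q^{-2}[2][\delta-1],\qquad
q^{-2}[2]\frac{\delta[\delta-2]}{[\delta-1]},\qquad
\frac{[\delta+1]}{[2]},\qquad
\frac{\delta[\delta+2]}{[2][\delta+1]}.
\]
Hence $\det G_{1,\lambda}=q^{-4}\delta^2[\delta-2][\delta+2]$, in agreement
with \cite[Example~4.15]{SS}.
\end{example}

\section{Simple cell modules}

Let $n\in\Z$. Call $\nu\supsetneq\lambda$ an \emph{$n$-extension} of $\lambda$
if there is a bijection between the nodes of $\nu^{(1)}/\lambda^{(1)}$ and
those of $\nu^{(2)}/\lambda^{(2)}$ such that the contents in each pair add up
to $n$. Its \emph{size} is the number of pairs. Call it a \emph{hook
$n$-extension} if both skew diagrams are rim hooks. In that case, put
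$\sgn(\nu/\lambda)=(-1)^{h_1+h_2}$, where $h_1$ and $h_2$ are the numbers of
rows of the two hooks. Define
\begin{equation}\label{mn}
m_n(f,\lambda)=\sum_{k=1}^f\sum_\nu\sgn(\nu/\lambda)\dim C(f-k,\nu),
\end{equation}
where $\nu$ runs over the hook $n$-extensions of $\lambda$ of size $k$.

\begin{Prop}\label{closed}
The integers $m_n(f,\lambda)$ are nonnegative, and there is a unit $u$ of $R_0$
such that $\det M_{f,\lambda}=u\prod_{n\in\Z}[\delta-n]^{m_n(f,\lambda)}$.
Equivalently,
\[
\det\Gamma_{f,\lambda}=u\,(\det\Gamma_{0,\lambda})^{|\Cos^f_{r,t}|}
\prod_{n\in\Z}[\delta-n]^{m_n(f,\lambda)} .
\]
\end{Prop}

\begin{proof}
By Theorem~\ref{main}, $\det G_{f,\lambda}$ is an element of $\Q(q)^\times$
times a product of integral powers of the $[\delta-n]$. We first compute these
exponents. Fix $n$ and $r$. For a bipartition $\lambda$ with
$(f,\lambda)\in\Lambda_{r,t}$, let $o_t(\lambda)$ be the exponent of
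$[\delta-n]$ and let $d_t(\lambda)=\dim C(f,\lambda)$. For all other $\lambda$,
put $o_t(\lambda)=d_t(\lambda)=0$. We regard $o_t$ and $d_t$ as linear forms on
the group of all formal, possibly infinite, integral combinations of
bipartitions.

Represent a partition $\alpha$ by beads at the positions $\alpha_i-i$ for
$i\ge1$. Let $X_{ij}$ act on the first component of a bipartition by moving a
bead from $j$ to $i$, with sign $-1$ for each bead strictly between them. The
result is $0$ if the move is impossible, and $X_{jj}$ multiplies by the number
of beads at $j$. For $i>j$, the move adds a rim hook with contents
$j+1,\dots,i$, and it jumps one bead fewer than the hook has rows. Put
$\bar\imath=n-1-i$, and let $Y_{ij}$ act in the same way on the second
component, moving a bead from $\bar\jmath$ to $\bar\imath$. These are the usual
actions of matrix units on semi-infinite wedges. So
$[X_{ij},X_{kl}]=\delta_{jk}X_{il}-\delta_{li}X_{kj}$, the $Y_{ij}$ satisfy the
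same relations, and the two families commute. Put
\[
\Omega=\sum_{i>j}X_{ij}Y_{ji},\qquad
T=\sum_{c\in\Z}(X_{c,c-1}+Y_{c,c-1}),\qquad
H=\sum_{c\in\Z}X_{c,c-1}(Y_{cc}-Y_{c-1,c-1}).
\]
These operators are well defined, since a given bipartition occurs in the
images of only finitely many bipartitions.

The element $\Omega\lambda$ is the signed sum of all hook $n$-extensions of
$\lambda$, so $m_n(f,\lambda)=d_t(\Omega\lambda)$. The operator $T$ adds a node
to the first component or removes one from the second. The operator
$Y_{cc}-Y_{c-1,c-1}$ multiplies by $1$, $-1$ or $0$, according as the second
component has an addable node of content $n-c$, a removable one, or neither.
Thus Theorem~\ref{main} and \eqref{ratio} give
\[
d_t=d_{t-1}T,\qquad o_t=o_{t-1}T+d_{t-1}H\qquad(t\ge1).
\]
The commutation relations give
\begin{align*}
[X_{c,c-1},\Omega]&=\sum_{j<c-1}X_{cj}Y_{j,c-1}-\sum_{i>c}X_{i,c-1}Y_{ci},\\
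[Y_{c,c-1},\Omega]&=\sum_{i>c-1}X_{i,c-1}Y_{ci}-\sum_{j<c}X_{cj}Y_{j,c-1}.
\end{align*}
Adding these and summing over $c$, we obtain $T\Omega-\Omega T=H$. For $t=0$ we
have $o_0=0=d_0\Omega$, because every term of $\Omega\lambda$ has a nonempty
second component. By induction,
\[
o_t=d_{t-1}(\Omega T+H)=d_{t-1}T\Omega=d_t\Omega .
\]
So the exponent of $[\delta-n]$ in $\det G_{f,\lambda}$ is $m_n(f,\lambda)$.

By Lemma~\ref{integral} and \eqref{factor}, $\det M_{f,\lambda}$ differs from
$\det G_{f,\lambda}$ by a factor in $\Q(q)^\times$. Hence the stated formula
holds for some $u\in\Q(q)^\times$. Now $\det M_{f,\lambda}\in R$, and the
$[\delta-n]$ are pairwise coprime nonunits of $\Q(q)[\rho^{\pm1}]$. So
$m_n(f,\lambda)\ge0$. Comparing the highest coefficients in $\rho$ shows that
$u\in R_0$. If $u$ lay in a maximal ideal $\mathfrak m$ of $R_0$, then
$\det M_{f,\lambda}$ would vanish over the field of rational functions
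$(R_0/\mathfrak m)(\rho)$. This contradicts Lemma~\ref{kernel}(b), so $u$ is a
unit.
\end{proof}

\begin{example}
Let $r=t=f=2$ and $\lambda=\emptyset$. The only extension of size $1$ has $n=0$
and contributes $4$ to \eqref{mn}. The hook extensions $((2),(2))$ and
$((1^2),(1^2))$ contribute $1$ for $n=1$ and $n=-1$, respectively. Each of
$((2),(1^2))$ and $((1^2),(2))$ contributes $-1$ for $n=0$. So
$\det\Gamma_{2,\emptyset}$ is a unit times $\delta^2[\delta-1][\delta+1]$.
\end{example}

\begin{Lemma}\label{positive}
We have $m_n(f,\lambda)>0$ if and only if $\lambda$ has an $n$-extension of
size at most $f$.
\end{Lemma}

\begin{proof}
If $m_n(f,\lambda)>0$, then the sum \eqref{mn} is not empty. For the converse,
we keep the notation of the previous proof. Call $j\in\Z$ a \emph{source} if
$\lambda^{(1)}$ has a bead at $j$ and $\lambda^{(2)}$ has none at $\bar\jmath$.
Call it a \emph{sink} if $\lambda^{(1)}$ has no bead at $j$ and $\lambda^{(2)}$
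has one at $\bar\jmath$. The hook $n$-extensions of size $k$ correspond to the
pairs consisting of a source $j$ and a sink $i=j+k$.

Let $\nu$ be an $n$-extension of size at most $f$. Let $\{j+1,\dots,i\}$ be a
maximal interval in the set of contents of $\nu^{(1)}/\lambda^{(1)}$, so that
$0<i-j\le f$. Adding a node of content $c$ moves a bead from $c-1$ to $c$.
Hence, in passing from $\lambda^{(1)}$ to $\nu^{(1)}$, a bead leaves $j$ and
none arrives there, while a bead arrives at $i$ and none leaves. So
$\lambda^{(1)}$ has a bead at $j$ and none at $i$. The same argument applies to
the maximal interval $\{\bar\imath+1,\dots,\bar\jmath\}$ of contents of
$\nu^{(2)}/\lambda^{(2)}$. It shows that $j$ is a source and $i$ is a sink.

Let $k\le f$ be the least size of a hook $n$-extension of $\lambda$. If $j$ is
a source and $j+k$ is a sink, then by minimality there is no source or sink
strictly between them. So the two moves jump equally many beads, and the sign
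is $+1$. Therefore $m_n(k,\lambda)>0$. Now specialize to the field $\Q(q)$ with
$\rho=q^n$, where $[\delta-n']=0$ only for $n'=n$. By Proposition~\ref{closed},
$\det M_{k,\lambda}=0$. By Lemma~\ref{kernel}(a), $\det M_{f,\lambda}=0$, and
hence $m_n(f,\lambda)>0$.
\end{proof}

Let $\kappa$ be a field containing invertible elements $\rho$, $q$ and
$q-q^{-1}$. Let $e\in\{2,3,\dots,\infty\}$ be the order of $q^2$. For a
positive integer $h$, put $v(h)=-1$ unless $e$ is finite and divides $h$. In
that case, let $v(h)$ be the exponent of $\operatorname{char}\kappa$ in $h/e$,
taken to be $0$ in characteristic zero. A partition $\alpha$ is
\emph{$e$-restricted} if $\alpha_i-\alpha_{i+1}<e$ for all $i$.

\begin{Theorem}\label{criterion}
Suppose $(f,\lambda)\in\Lambda_{r,t}$. The Gram determinant of $C(f,\lambda)$
is nonzero over $\kappa$, that is, $C(f,\lambda)$ equals its simple head, if
and only if the following conditions hold.
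\begin{enumerate}
\item[(a)] $\rho^2\ne q^{2n}$ whenever some $(l,\nu)\in\Lambda_{r,t}$ is such
that $\nu$ is an $n$-extension of $\lambda$.
\item[(b)] Both $\lambda^{(1)}$ and $\lambda^{(2)}$ are $e$-restricted.
\item[(c)] In each of $\lambda^{(1)}$ and $\lambda^{(2)}$, the function $v$ is
constant on the hook lengths in any one row.
\end{enumerate}
\end{Theorem}

\begin{proof}
Specialize the formula for $\det\Gamma_{f,\lambda}$ in Proposition~\ref{closed}
to $\kappa$. The factor $[\delta-n]$ vanishes exactly when $\rho^2=q^{2n}$. An
$n$-extension $\nu$ gives an element of $\Lambda_{r,t}$ exactly when its size
is at most $f$. So, by Lemma~\ref{positive}, the product over $n$ is nonzero if
and only if (a) holds. By the James--Mathas criterion for Specht modules
\cite[Theorem~5.42]{Ma}, $\det\Gamma_{0,\lambda}\neq0$ if and only if (b) and
(c) hold.
\end{proof}

\end{document}
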